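\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def \Z {\mathbb Z}
\def \cP {{\cal P}}
\def \cC {{\cal C}}
\def \cD {{\cal D}}
\newcommand{\cp}{\mathbin{\square}}

\title{On decompositions of the hypercube\\ into paths and cycles of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Q_n$ denote the $n$-dimensional hypercube. If the edges of $Q_n$ can be partitioned into paths of length $\ell$, then $\ell\mid n2^{n-1}$ and $\ell<2^n$. Erde conjectured in 2014 that these conditions are sufficient when $n$ is even, and Axenovich, Offner and Tompkins confirmed this for $\ell\leq 2^n/n$.

In this paper, we prove Erde's conjecture. We also solve the corresponding problem for cycles: for even $n$, the graph $Q_n$ decomposes into $\ell$-cycles if and only if $\ell$ is even, $4\leq\ell\leq 2^n$ and $\ell\mid n2^{n-1}$. The analogous statement holds for odd $n$ once a suitable $1$-factor is removed.
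\end{abstract}

\section{Introduction}

We write $P_\ell$ and $C_\ell$ for the path and the cycle of {\em length} $\ell$, that is, with $\ell$ edges. A {\em decomposition} of a graph $G$ is a set of subgraphs such that each edge of $G$ lies in exactly one of them. It is an {\em $H$-decomposition} if all these subgraphs are isomorphic to $H$. We denote by $\cP(G)$ and $\cC(G)$ the sets of lengths $\ell$ for which $G$ has a $P_\ell$-decomposition and a $C_\ell$-decomposition, respectively. A {\em $C_M$-factor} is a spanning subgraph whose components are $M$-cycles, and a {\em $C_M$-factorization} is a decomposition into $C_M$-factors.

The {\em Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$, two vertices being adjacent when they agree in one coordinate and are adjacent in the other. The {\em hypercube} $Q_n$ is the product of $n$ copies of $K_2$. By a {\em dyadic torus} of {\em dimension} $s$ we mean a graph
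\[
T(m_1,\ldots,m_s)=C_{m_1}\cp\cdots\cp C_{m_s}
\]
in which every $m_i\geq4$ is a power of $2$. If its order is $v$, then it has $sv$ edges. Since $Q_2=C_4$, we have $Q_{2s}=T(4,\ldots,4)$.

The factorizations of these graphs into cycles of equal length were determined by El-Zanati and Vanden Eynden.

\begin{theorem}[\cite{EV}]\label{factorization}
A dyadic torus of dimension at least $2$ and order $v$ has a $C_M$-factorization if and only if $M$ is a power of $2$ and $4\leq M\leq v$.
\end{theorem}

The case $M=v$ is an instance of the classical fact that every Cartesian product of cycles decomposes into Hamiltonian cycles \cite{ABS,AS}. Our results on paths use only this case.

Once the cycles are not required to form factors, their length may have an odd divisor, and the same is true of paths. Counting edges and vertices shows that every $\ell\in\cP(Q_n)$ satisfies $\ell\mid n2^{n-1}$ and $\ell<2^n$. When $n$ is odd, each vertex must be an end of some path, which forces the paths to be short. This case was settled independently by Anick and Ramras and by Erde.

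\begin{theorem}[\cite{AR,Erde}]\label{odd paths}
Let $n$ be odd. Then $\ell\in\cP(Q_n)$ if and only if $\ell\mid n2^{n-1}$ and $\ell\leq n$.
\end{theorem}

For even $n$, Erde \cite{Erde} conjectured that the two counting conditions are sufficient. Fink \cite{Fink} and Ramras \cite{Ramras} had shown that $Q_n$ decomposes into copies of any tree with $n$ edges. Further path and cycle lengths were obtained by Mollard and Ramras \cite{MR} and by Tapadia, Waphare and Borse \cite{TWB}. To our knowledge, the strongest general result is due to Axenovich, Offner and Tompkins, who derive it from decompositions into cycles of certain lengths up to $2^{n+1}/n$.

\begin{theorem}[\cite{AOT}]
Let $n$ be even. If $\ell\mid n2^{n-1}$ and $\ell\leq 2^n/n$, then $\ell\in\cP(Q_n)$.
\end{theorem}

In this paper, we remove the factor $n$, and so prove the conjecture.

\begin{theorem}\label{main}
Let $n$ and $\ell$ be positive integers with $n$ even. Then $Q_n$ has a $P_\ell$-decomposition if and only if $\ell\mid n2^{n-1}$ and $\ell<2^n$.
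\end{theorem}

We also determine all the possible cycle lengths.

\begin{theorem}\label{main cycles}
Let $n\geq2$. There is a $C_\ell$-decomposition of $Q_n$ (for $n$ even), or of $Q_n-I$ for some $1$-factor $I$ (for $n$ odd), if and only if $\ell$ is even, $4\leq \ell\leq 2^n$ and $\ell\mid\lfloor n/2\rfloor 2^n$.
\end{theorem}

Our method comes from the work of Burgess, Danziger and Traetta on the Hamilton-Waterloo problem \cite{BDTodd,BDT}. They encode a $2$-factorization of a blown-up cycle by a matrix whose columns are permutations of a set of group elements, and the order of each row sum gives the length of the cycles in the corresponding factor. In \cite{BDT}, rows with sum $0$ give short cycles. Pairing these rows and interchanging two entries of one column in each pair changes the sums to $\pm1$, which gives long cycles. We apply this interchange repeatedly, along a chain of quotients of a torus, to cycles which are not spanning. A related selection of entries with unit totals is used by Park \cite{Park} to decompose directed tori into Hamiltonian cycles.

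Section \ref{prelim} sets up the quotients and the interchange. In Section \ref{odd tori} we use them to decompose tori of odd dimension $q$ into paths and cycles of length $q2^j$ (Theorem \ref{torus}). Theorems \ref{main} and \ref{main cycles} are deduced in Section \ref{main section}.

\section{Preliminaries}\label{prelim}

For integers $a\leq b$ we write $[a,b]=\{a,a+1,\ldots,b\}$. Throughout this section, $M_1,\ldots,M_q\geq4$ are powers of $2$, and $e_1,\ldots,e_q$ are the standard generators of
\[
\Gamma=\Z_{M_1}\times\cdots\times\Z_{M_q}.
\]

\subsection{Cayley multigraphs}

Let $K$ be a subgroup of $\Gamma$ containing none of the $e_k$. We denote by $X(K)$ the multigraph with vertex set $\Gamma/K$ which has, for every $x\in\Gamma/K$ and $k\in[1,q]$, an edge $(x;k)$ joining $x$ to $x+e_k$. We call $x$ the {\em tail} and $k$ the {\em label} of this edge. Different pairs $(x;k)$ are different edges, even when they have the same ends. There are no loops, and $X(\{0\})=T(M_1,\ldots,M_q)$.

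All our cycles have length at least $3$ and come with a direction of traversal. An edge with label $k$ {\em contributes} $e_k$ to a cycle if it is traversed away from its tail, and $-e_k$ otherwise. The {\em sum} $\sigma(C)\in\Gamma$ of a cycle $C$ is the sum of the contributions of its edges. Since $C$ is closed, $\sigma(C)\in K$. These sums play the role of the row sums in \cite{BDTodd,BDT}.

For $H\leq K$, the natural map $\Gamma/H\rightarrow\Gamma/K$ induces a projection of $X(H)$ onto $X(K)$ which preserves tails and labels. The next lemma is standard in the theory of voltage graphs \cite{GT}.

\begin{lemma}\label{lift}
Let $H\leq K$, let $C$ be an $\ell$-cycle of $X(K)$, and let $d$ be the order of $\sigma(C)$ in $K/H$. Then the preimage of $C$ in $X(H)$ consists of $|K:H|/d$ vertex-disjoint cycles. Each of them winds $d$ times around $C$, and so has length $d\ell$ and sum $d\sigma(C)$.
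\end{lemma}
\begin{proof}
If a vertex $x$ of $X(H)$ lies above an end of an edge of $X(K)$, then exactly one preimage of that edge is incident with $x$. Hence the preimage of $C$ is $2$-regular, and it has $|K:H|\ell$ vertices. Following it from $x$ once around $C$ leads to $x+\sigma(C)$. We therefore first return to $x$ after $d$ rounds.
\end{proof}

\subsection{Constructing long cycles in $X(H)$}

Suppose that $z\in K$ has one of the forms $e_i-e_k$ (with $i\neq k$) or $2e_i$. For $x\in\Gamma/K$, the {\em $z$-pair at $x$} consists of the edge $(x;i)$ together with
\[
\begin{cases}
(x;k) & \text{if $z=e_i-e_k$},\\
(x-e_i;i) & \text{if $z=2e_i$}.
\end{cases}
\]
These are two distinct edges of $X(K)$, and both join $x$ to $x+e_i$. When they are traversed starting from $x$, the first contributes $e_i$ and the second contributes $e_i-z$.

\begin{defn}
Let $\cD$ be a decomposition of $X(K)$ into cycles. A {\em $z$-link} of $\cD$ is a set of disjoint $z$-pairs whose union contains exactly one edge of every cycle of $\cD$. To {\em switch} the link is to replace, in each cycle, that edge by the other edge of its pair.
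\end{defn}

Switching a $z$-link gives another decomposition of $X(K)$. Every cycle keeps its sequence of vertices, and its sum changes by $z$ or $-z$.

\begin{lemma}\label{step}
Let $K=\langle z\rangle\oplus H$, where $z$ has order $d$. Let $\cD$ be a decomposition of $X(K)$ into $\ell$-cycles of sum $0$, and let $\Lambda$ be a $z$-link of $\cD$. Switch $\Lambda$, and let $\cD'$ be the set of preimages in $X(H)$ of the resulting cycles. Then the following hold.
\begin{enumerate}
\item $\cD'$ is a decomposition of $X(H)$ into $d\ell$-cycles of sum $0$.
\item Let $z'\in H$, and let $\Lambda'$ be a $z'$-link of $\cD$ which is edge-disjoint from $\Lambda$. Then the preimage of $\Lambda'$ splits into $d$ edge-disjoint $z'$-links of $\cD'$. After any $c$ of these are switched, every cycle has sum $\pm cz'$.
\end{enumerate}
\end{lemma}
\begin{proof}
After $\Lambda$ is switched, every cycle has sum $\pm z$, which generates the group $K/H$ of order $d$. By Lemma \ref{lift}, its preimage is a single cycle of length $d\ell$ and sum $\pm dz=0$. This proves the first assertion.

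Switching $\Lambda$ moves no edge of $\Lambda'$, so $\Lambda'$ is still a link afterwards. Since $z'\in H$, the preimage of the $z'$-pair at $x$ is the disjoint union of the $z'$-pairs at the $d$ vertices above $x$. For each pair of $\Lambda'$, number these $d$ pairs from $1$ to $d$ in any way. The pairs with a given number contain exactly one preimage of each edge of $\Lambda'$. They therefore contain exactly one edge of each cycle of $\cD'$, and form a $z'$-link.

Finally, the $d$ edges which a cycle of $\cD'$ has in these links all lie above one edge of $X(K)$, and they are all traversed in the same sense. So each of the $d$ switches changes the sum of this cycle by the same element, either $z'$ or $-z'$.
\end{proof}

\subsection{Gray codes}

Let $a\geq2$, and let $b_1,\ldots,b_a$ be the standard basis of $\Z_2^a$. For $k\in[1,2^a-1]$, set $g_k=b_i$, where $2^{i-1}$ is the largest power of $2$ dividing $k$. The {\em reflected Gray code} is the sequence given by
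\[
w_0=0,\qquad w_k=w_{k-1}+g_k\quad\text{for }k\in[1,2^a-1].
\]
It is well known, and follows by induction on $a$, that this sequence lists every element of $\Z_2^a$ exactly once. In particular, $w_k\neq0$ for $k\geq1$. We will also use the identities
\begin{equation}\label{gray}
w_1=w_2+w_3,\qquad g_3=b_1,\qquad g_{2^{i-1}}=b_i\quad\text{for }i\in[2,a].
\end{equation}

\section{Decomposing $T(M_1,\ldots,M_q)$ for odd $q$}\label{odd tori}

In this section, $q\geq3$ is odd, $M_1\geq M_2\geq\cdots\geq M_q\geq4$ are powers of $2$, and $T=T(M_1,\ldots,M_q)$. We decompose a small quotient of $T$ into $2q$-cycles, and then return to $T$ by $q$ applications of Lemma \ref{step}.

Let $a\geq 2$ be the integer with $2^{a-1}<q<2^a$. Define a homomorphism $\varphi:\Gamma\rightarrow\Z_2^a\times\Z_2$ by
\[
\varphi(e_1)=(0,1),\qquad \varphi(e_k)=(g_k,0)\quad\text{for }k\in[2,q].
\]
Each $\varphi(e_k)$ is a standard basis vector, and $\varphi$ is onto by \eqref{gray}. For $i\in[0,q]$ we set
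\[
K_i=\{x\in\ker\varphi \mid x_1=\cdots=x_i=0\},
\]
so that $K_0=\ker\varphi$ and $K_q=\{0\}$.

The {\em successor} of $i\in[1,q]$ is the least $i'>i$ with $\varphi(e_{i'})=\varphi(e_i)$, if there is one. The index $1$ has no successor and is not a successor, and distinct indices cannot have the same successor. We set
\[
(z_i,d_i)=
\begin{cases}
(e_i-e_{i'},\ M_i) & \text{if $i$ has successor $i'$},\\
(2e_i,\ M_i/2) & \text{if $i$ has no successor}.
\end{cases}
\]

\begin{lemma}\label{chain}
For every $i\in[1,q]$, the element $z_i$ has order $d_i$, and $K_{i-1}=\langle z_i\rangle\oplus K_i$.
\end{lemma}
\begin{proof}
By definition, $z_i\in K_{i-1}$. The $i$-th coordinate of $z_i$ has order $d_i$. So does $z_i$ itself, because $M_{i'}$ divides $M_i$ whenever $i'>i$. Hence $\langle z_i\rangle\cap K_i=\{0\}$.

It remains to show that, for $x\in K_{i-1}$, the coordinate $x_i$ is a multiple of the $i$-th coordinate of $z_i$. This is clear when $i$ has a successor. Otherwise, the basis vector $\varphi(e_i)$ differs from $\varphi(e_k)$ for every $k>i$, and so $\varphi(x)=0$ forces $x_i$ to be even.
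\end{proof}

We first deal with $X(K_0)$. As in \cite{Fink,Ramras}, the decomposition is obtained by translating a single subgraph.

\begin{lemma}\label{base}
Identify $\Gamma/K_0$ with $\Z_2^a\times\Z_2$ by means of $\varphi$. There is a decomposition $\cD_0=\{B_h\mid h\in\Z_2^a\}$ of $X(K_0)$ into $2q$-cycles of sum $0$, where $B_h$ has vertex sequence
\[
(w_1+h,0),\ldots,(w_q+h,0),(w_q+h,1),\ldots,(w_1+h,1).
\]
Moreover, $\cD_0$ has pairwise edge-disjoint links $\Lambda_1,\ldots,\Lambda_q$, where $\Lambda_i$ is a $z_i$-link.
\end{lemma}
\begin{proof}
We write $(y,\varepsilon;k)$ for the edge with tail $(y,\varepsilon)$ and label $k$, and call $\varepsilon$ its {\em level}. Since $w_1\neq w_q$, there is a linear map $f:\Z_2^a\rightarrow\Z_2$ with $f(w_1+w_q)=1$. Let $B_h$ consist of the edges
\[
(w_{k-1}+h,\varepsilon;k)\qquad\text{for }k\in[2,q]\text{ and }\varepsilon\in\Z_2,
\]
together with $(w_1+h,f(h);1)$ and $(w_q+h,f(h);1)$. As $w_1,\ldots,w_q$ are distinct, this is a $2q$-cycle with the stated vertex sequence. It has two edges with each label, one traversed away from its tail and one towards it. Hence $\sigma(B_h)=0$.

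For $k\geq2$, the edge $(y,\varepsilon;k)$ lies in $B_h$ precisely when $h=y+w_{k-1}$. The edge $(y,\varepsilon;1)$ lies in $B_h$ precisely when $h\in\{y+w_1,y+w_q\}$ and $f(h)=\varepsilon$, and by the choice of $f$ there is exactly one such $h$. Thus $\cD_0$ is a decomposition.

The same description shows that the $z_i$-pair at $(y,\varepsilon)$ has one edge in $B_{y+\alpha_i}$ and the other in $B_{y+\beta_i}$, where
\[
(\alpha_i,\beta_i)=
\begin{cases}
(w_1,w_q) & \text{if $i=1$},\\
(w_{i-1},w_{i'-1}) & \text{if $i\geq2$ has successor $i'$},\\
(w_{i-1},w_i) & \text{if $i\geq2$ has no successor}.
\end{cases}
\]
In every case $\alpha_i\neq\beta_i$. Let $Y_i$ contain one element of each coset of $\{0,\alpha_i+\beta_i\}$ in $\Z_2^a$. Then the sets $\{y+\alpha_i,y+\beta_i\}$ with $y\in Y_i$ partition $\Z_2^a$. So, for either value of $\varepsilon$, the $z_i$-pairs at the vertices of $Y_i\times\{\varepsilon\}$ form a $z_i$-link.

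Let $\Lambda_i$ be this link for $\varepsilon=\varepsilon_i$, where $\varepsilon_i$ is the parity of the number of indices $k<i$ with $\varphi(e_k)=\varphi(e_i)$. Edges with label $1$ occur only in $\Lambda_1$. Edges with label $k\geq2$ occur only in $\Lambda_k$, where they have level $\varepsilon_k$, and, if $k$ is the successor of some $i$, in $\Lambda_i$, where they have level $\varepsilon_i\neq\varepsilon_k$. Hence the links are pairwise edge-disjoint.
\end{proof}

For $i\in[0,q]$ we set $L_i=2q\,d_1\cdots d_i$. Then
\begin{equation}\label{lengths}
L_0=2q,\qquad L_1=qM_1,\qquad L_q=2q|K_0|=\frac{q}{2^a}\,|\Gamma|.
\end{equation}
Since $2^{a-1}<q<2^a$, the number $L_q$ is the largest integer of the form $q2^j$ which does not exceed $|\Gamma|$.

\begin{lemma}\label{tower}
For every $i\in[0,q]$ there is a decomposition $\cD_i=\{B_h^i\mid h\in\Z_2^a\}$ of $X(K_i)$ into $L_i$-cycles of sum $0$ with the following properties:
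\begin{enumerate}
\item $B_h^i$ contains exactly those vertices which lie above vertices of $B_h$, and its vertex sequence projects onto that of $B_h$ repeated $d_1\cdots d_i$ times;
\item $\cD_i$ has a $z_k$-link for each $k$ with $i<k\leq q$, and these links are pairwise edge-disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=0$ this is Lemma \ref{base}. Let $i\geq1$ and suppose that $\cD_{i-1}$ has been constructed. By Lemma \ref{chain}, we may apply Lemma \ref{step} to $\cD_{i-1}$ and its $z_i$-link, with $K=K_{i-1}$ and $H=K_i$. Let $\cD_i$ be the resulting decomposition.

Property 1 is preserved, because switching does not alter vertex sequences and each new cycle is the full preimage of a switched cycle. For $k>i$ we have $z_k\in K_{k-1}\leq K_i$. So, by Lemma \ref{step}, the preimage of the $z_k$-link of $\cD_{i-1}$ contains a $z_k$-link of $\cD_i$. Disjoint sets of edges have disjoint preimages, which gives property 2.
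\end{proof}

For example, let $q=5$ and $M_1=\cdots=M_5=4$, so that $T=Q_{10}$. Then $a=3$ and $(g_2,g_3,g_4,g_5)=(b_2,b_1,b_3,b_1)$, whence
\[
(z_1,\ldots,z_5)=(2e_1,\,2e_2,\,e_3-e_5,\,2e_4,\,2e_5).
\]
The eight cycles successively have length $10, 20, 40, 160, 320$ and $640$. At the last stage they partition the $5120$ edges of $Q_{10}$.

The next lemma supplies the lengths lying between consecutive $L_i$.

\begin{lemma}\label{cycles}
Let $\ell=q2^j$. If $\ell=L_0$ or $L_1\leq\ell\leq L_q$, then $\ell\in\cC(T)$.
\end{lemma}
\begin{proof}
If $\ell=L_i$ for some $i$, we apply Lemma \ref{lift} with $H=\{0\}$ to the cycles of $\cD_i$. They have sum $0$, so their preimages in $T$ consist of $\ell$-cycles.

Otherwise $L_{i-1}<\ell<L_i$ for some $i\geq2$. Then $c=L_i/\ell$ is a power of $2$ smaller than $d_i$, and so
\[
c\leq d_i/2\leq M_i/2\leq M_{i-1}/2\leq d_{i-1}.
\]
We use the second part of Lemma \ref{step}, for the step from $\cD_{i-2}$ to $\cD_{i-1}$ and with $z'=z_i$. It provides $d_{i-1}$ links of $\cD_{i-1}$, and switching $c$ of them gives a decomposition of $X(K_{i-1})$ into $L_{i-1}$-cycles of sum $\pm cz_i$. These sums have order $d_i/c$ in $\Gamma$. By Lemma \ref{lift}, the preimages in $T$ consist of cycles of length $L_{i-1}d_i/c=\ell$.
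\end{proof}

A path of length $L_q$ contains more than half of the vertices of $T$, so such paths cannot be obtained by cutting cycles into equal pieces. Instead, we open the cycles of $\cD_q$ two at a time.

\begin{lemma}\label{paths}
$L_q\in\cP(T)$.
\end{lemma}
\begin{proof}
Partition $\Z_2^a$ into pairs $\{h,h'\}$ with $h'=h+w_2$, and consider one such pair. By \eqref{gray} we have $w_1+h=w_3+h'$. Choose a vertex $x$ of $T$ with
\[
\varphi(x)=(w_1+h,0)=(w_3+h',0).
\]
By property 1 of Lemma \ref{tower}, the vertex $x$ lies on both $B_h^q$ and $B_{h'}^q$. By the same property, there are edges $xu$ of $B_h^q$ and $xu'$ of $B_{h'}^q$ with
\[
\varphi(u)=(w_2+h,0)=(h',0),\qquad \varphi(u')=(w_2+h',0)=(h,0).
\]
None of $w_1,\ldots,w_q$ is zero, so $(h,0)$ is not on $B_h$ and $(h',0)$ is not on $B_{h'}$. Hence $u'$ is not on $B_h^q$ and $u$ is not on $B_{h'}^q$. It follows that
\[
B_h^q-xu+xu'\qquad\text{and}\qquad B_{h'}^q-xu'+xu
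\]
are two paths of length $L_q$ between $u$ and $u'$. Together they have the same edges as the two cycles. Doing this for every pair $\{h,h'\}$ gives the required decomposition.
\end{proof}

A path can be cut into paths of any length dividing its own. In view of \eqref{lengths}, Lemmas \ref{cycles} and \ref{paths} therefore give the following.

\begin{theorem}\label{torus}
Let $q\geq3$ be odd, let $M_1\geq\cdots\geq M_q\geq4$ be powers of $2$, and let $T=T(M_1,\ldots,M_q)$. Suppose that $\ell=q2^j\leq M_1\cdots M_q$, where $j\geq0$. Then
\begin{enumerate}
\item $\ell\in\cP(T)$;
\item $\ell\in\cC(T)$, provided that $j=1$ or $2^j\geq M_1$.
\end{enumerate}
\end{theorem}

\section{Determining $\cP(Q_n)$ and $\cC(Q_n)$}\label{main section}

We now pass to tori of arbitrary dimension, and then to hypercubes. The reduction rests on a familiar property of Cartesian products.

\begin{lemma}\label{product}
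For $i\in[1,q]$, let $G_i$ be a $2t$-regular graph with a $C_{M_i}$-factorization. Then $G_1\cp\cdots\cp G_q$ decomposes into copies of $C_{M_1}\cp\cdots\cp C_{M_q}$.
\end{lemma}
\begin{proof}
Let $F_{i1},\ldots,F_{it}$ be the factors of $G_i$. An edge of the product changes a single coordinate, say the $i$-th, along an edge of exactly one $F_{ir}$. Since the factors are spanning, the $t$ graphs $F_{1r}\cp\cdots\cp F_{qr}$, with $r\in[1,t]$, form a decomposition. Each of their components is a copy of $C_{M_1}\cp\cdots\cp C_{M_q}$.
\end{proof}

\begin{theorem}\label{all tori}
Let $T=T(m_1,\ldots,m_s)$ be a dyadic torus of dimension $s\geq2$ and order $v$, and let $m=\max_i m_i$.
\begin{enumerate}
\item $\ell\in\cP(T)$ if and only if $\ell\mid sv$ and $\ell<v$.
\item $\ell\in\cC(T)$ if and only if $\ell$ is even, $\ell\mid sv$ and $4\leq\ell\leq v$, except possibly when $s$ is odd and $\ell=s2^j$ with $2<2^j<m$.
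\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary, since $T$ is a simple bipartite graph with $v$ vertices and $sv$ edges. For sufficiency, write $\ell=q2^j$ with $q$ odd. As $v$ is a power of $2$, we have $s=qt$ for some integer $t$.

Suppose first that $q=1$. The assertion on cycles then follows from Theorem \ref{factorization}. For paths, $\ell$ is a proper divisor of $v$, and we cut each cycle of a $C_v$-factorization into $v/\ell\geq2$ paths.

Now let $q\geq3$. Write $T=G_1\cp\cdots\cp G_q$, where each $G_i$ is a dyadic torus of dimension $t$ and order $v_i$, and $v_1\geq\cdots\geq v_q$. Each $G_i$ has a $C_{v_i}$-factorization: this is trivial if $t=1$, and follows from Theorem \ref{factorization} otherwise. By Lemma \ref{product}, $T$ decomposes into copies of $T(v_1,\ldots,v_q)$, which has order $v$. Applying Theorem \ref{torus} to each copy proves the assertion on paths. It also proves the assertion on cycles when $j=1$ or $2^j\geq v_1$.

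We are left with cycles for which $4\leq 2^j<v_1$. If $t=1$, then $s=q$ and $v_1=m$, and we are in the excluded case. So let $t\geq2$, and set $M_i=\min\{2^j,v_i\}$. By Theorem \ref{factorization} and Lemma \ref{product}, $T$ decomposes into copies of $T(M_1,\ldots,M_q)$. Here $M_1=2^j$ and
\[
\ell=qM_1\leq 4^{q-1}M_1\leq M_1\cdots M_q,
\]
so Theorem \ref{torus} applies again.
\end{proof}

The two results announced in the introduction now follow.\\

\noindent
\textbf{Theorem \ref{main}.}
\emph{Let $n$ and $\ell$ be positive integers with $n$ even. Then $Q_n$ has a $P_\ell$-decomposition if and only if $\ell\mid n2^{n-1}$ and $\ell<2^n$.}
\begin{proof}
For $n=2$ the conditions say that $\ell\in\{1,2\}$, and the statement is clear. For $n\geq4$, the graph $Q_n$ is the dyadic torus $T(4,\ldots,4)$ of dimension $n/2$ and order $2^n$, so the first part of Theorem \ref{all tori} applies.
\end{proof}

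\noindent
\textbf{Theorem \ref{main cycles}.}
\emph{Let $n\geq2$. There is a $C_\ell$-decomposition of $Q_n$ (for $n$ even), or of $Q_n-I$ for some $1$-factor $I$ (for $n$ odd), if and only if $\ell$ is even, $4\leq \ell\leq 2^n$ and $\ell\mid\lfloor n/2\rfloor 2^n$.}
\begin{proof}
The graph to be decomposed is bipartite, with $2^n$ vertices and $\lfloor n/2\rfloor2^n$ edges. This gives necessity.

For sufficiency, the case $n=2$ is trivial. For even $n\geq4$ we use the second part of Theorem \ref{all tori}. Here $m=4$, so the possible exception does not arise.

Let $n\geq3$ be odd, and write $\ell=q2^j$ with $q$ odd, so that $q\mid (n-1)/2$. We view $Q_n$ as two copies of $Q_{n-1}$ joined by a $1$-factor $J$. If $\ell\leq2^{n-1}$, then $j\leq n-1$, and so $\ell\mid (n-1)2^{n-2}$. Thus $\ell\in\cC(Q_{n-1})$ by the even case, and we take $I=J$.

Finally, suppose that $\ell>2^{n-1}$. Then $2^j>2^n/(n-1)\geq4$, so $\ell/2$ is even and at least $4$. It is also at most $2^{n-1}$ and divides $(n-1)2^{n-2}$. By the even case, $Q_{n-1}$ decomposes into cycles of length $\ell/2$, and their number is $(n-1)2^{n-1}/\ell\leq n-2$.

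We choose one edge from each of these cycles in turn, so that the chosen edges form a matching. This is possible: at any stage at most $n-3$ edges have been chosen, and their ends meet at most $4(n-3)\leq2^{n-2}<\ell/2$ edges of the next cycle.

Place this decomposition on both copies of $Q_{n-1}$. For each cycle, with chosen edge $xy$, delete the two copies of $xy$ and add the edges of $J$ at $x$ and at $y$. This joins the two copies of the cycle into one $\ell$-cycle, and the cycles so obtained are edge-disjoint. The unused edges are the copies of the chosen edges, together with the edges of $J$ at the vertices missed by the matching. They form the required $1$-factor $I$.
\end{proof}

Together with Theorem \ref{odd paths}, Theorem \ref{main} determines $\cP(Q_n)$ in every dimension.

\begin{cor}
Let $n$ and $\ell$ be positive integers. Then $Q_n$ decomposes into paths of length $\ell$ if and only if $\ell\mid n2^{n-1}$ and either $n$ is odd and $\ell\leq n$, or $n$ is even and $\ell<2^n$.
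\end{cor}

\begin{thebibliography}{99}

\bibitem{ABS}
B. Alspach, J.-C. Bermond and D. Sotteau, Decomposition into cycles I: Hamilton decompositions, in: {\em Cycles and Rays}, Kluwer, Dordrecht, 1990, 9--18.

\bibitem{AR}
D. Anick and M. Ramras, Edge decompositions of hypercubes by paths, {\em Australas. J. Combin.} {\bf 61} (2015), 210--226.

\bibitem{AS}
J. Aubert and B. Schneider, D\'ecomposition de la somme cart\'esienne d'un cycle et de l'union de deux cycles hamiltoniens en cycles hamiltoniens, {\em Discrete Math.} {\bf 38} (1982), 7--16.

\bibitem{AOT}
M. Axenovich, D. Offner and C. Tompkins, Long path and cycle decompositions of even hypercubes, {\em European J. Combin.} {\bf 95} (2021), 103320.

\bibitem{BDTodd}
A. C. Burgess, P. Danziger and T. Traetta, On the Hamilton-Waterloo problem with odd cycle lengths, {\em J. Combin. Des.} {\bf 26} (2018), 51--83.

\bibitem{BDT}
A. C. Burgess, P. Danziger and T. Traetta, On the Hamilton-Waterloo problem with cycle lengths of distinct parities, {\em Discrete Math.} {\bf 341} (2018), 1636--1644.

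\bibitem{EV}
S. El-Zanati and C. Vanden Eynden, Cycle factorizations of cycle products, {\em Discrete Math.} {\bf 189} (1998), 267--275.

\bibitem{Erde}
J. Erde, Decomposing the cube into paths, {\em Discrete Math.} {\bf 336} (2014), 41--45.

\bibitem{Fink}
J. F. Fink, On the decomposition of $n$-cubes into isomorphic trees, {\em J. Graph Theory} {\bf 14} (1990), 405--411.

\bibitem{GT}
J. L. Gross and T. W. Tucker, {\em Topological Graph Theory}, Wiley, New York, 1987.

\bibitem{MR}
M. Mollard and M. Ramras, Edge decompositions of hypercubes by paths and by cycles, {\em Graphs Combin.} {\bf 31} (2015), 729--741.

\bibitem{Park}
S. Park, Short second proof of the odd-modulus directed torus Hamilton decomposition theorem, arXiv:2606.21583 (2026).

\bibitem{Ramras}
M. Ramras, Symmetric edge-decompositions of hypercubes, {\em Graphs Combin.} {\bf 7} (1991), 65--87.

\bibitem{TWB}
S. A. Tapadia, B. N. Waphare and Y. M. Borse, Cycle decompositions of the Cartesian product of cycles, {\em Australas. J. Combin.} {\bf 74} (2019), 443--459.

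\end{thebibliography}

\end{document}
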